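\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cpinf}{\mathbb{C}P^{\infty}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\zkx}{\mathcal{Z}_{K}(\underline{X})}
\newcommand{\djkx}{DJ_{K}(\underline{X})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Whitehead products in toric topology by concatenation of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grbi\'c and Theriault showed that, for a directed $MF$-complex $K$, the map
from the moment-angle complex to the Davis--Januszkiewicz space is a wedge sum
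of higher and iterated Whitehead products, and that the same holds for
polyhedral products of spheres. We give one short proof of both theorems.
It works over the integers, directly in the homotopy fibre, and rests on one
formula for concatenating paths and two Mayer--Vietoris arguments. It also
determines exactly which families of Whitehead products can be used.
\end{abstract}

\maketitle

\section{Introduction}

The moment-angle complex $\Z_K$ and the Davis--Januszkiewicz space $DJ_K$ of a
simplicial complex $K$ on $n$ vertices originate in~\cite{DJ} and are the basic
spaces of toric topology~\cite{BP}. The first is the homotopy fibre of the
inclusion of the second into $(\cpinf)^n$. Grbi\'c and
Theriault~\cite[Theorems 1.7 and 1.8]{GT} showed that if $K$ is a directed
$MF$-complex, then $\Z_K$ is a wedge of spheres on which the map
$\Z_K\to DJ_K$ is a sum of specified higher and iterated Whitehead products.
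They showed the same with each $\cpinf$ replaced by a sphere. Our aim is a
short proof of both statements at once.

The argument in~\cite{GT} computes rational loop homology from Adams--Hilton
and Quillen models, and then upgrades a rational equivalence to an integral
one. Iriye and Kishimoto~\cite{IK2} questioned the last step and gave another
proof for $\cpinf$, using the fat wedge filtration. Their proof applies to
totally fillable complexes, and they place directed $MF$-complexes in this
class by shelling the Alexander dual. The shortest earlier proof for $\cpinf$
that we know combines this combinatorial step with an argument of Abramyan and
Panov~\cite[Example 3.7]{AP}. Building on~\cite{A}, they represent the Hurewicz
images of Whitehead products by cellular cycles in the model $(D^2,S^1)^K$ and
compare these with Hochster's formula. Amelotte and
Briggs~\cite[Theorem 4.2]{AB} express such Hurewicz images through the torus
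action, and apply this to the homology missing face complexes of~\cite{BG}.
These two arguments depend on the model $(D^2,S^1)^K$. They do not cover
spheres, where the fibre is an infinite complex and an index may be repeated in
a bracket any number of times. In that setting there are related results for
shifted complexes~\cite{IK1} and for disjoint points~\cite{PTV}, but we know of
no proof of the theorem besides the one in~\cite{GT}.

From~\cite{AP,AB} we take the idea of testing the equivalence on integral
homology. The simplification comes from working in the homotopy fibre itself.
The fibre is a space of paths, and appending a loop to a path does two jobs. It
lifts a Whitehead product to the fibre by an explicit formula, and it produces
the chains that compute the homology of the fibre. The two then match by
construction. There is no cell structure to put on the fibre, no fibre
inclusion to identify, and no separate argument for spheres. In addition, one
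Mayer--Vietoris argument replaces shellability, Alexander duality and
fillability. The proof quotes only textbook facts.

Throughout, $K$ is a simplicial complex on $[n]=\{1,\ldots,n\}$ that contains
the empty face and every vertex. Each of $X_1,\ldots,X_n$ is either a sphere
$S^{m_i+1}$ with $m_i\geq 1$, or $\cpinf$, in which case we put $m_i=1$. Let
\[\djkx=\Bigl\{(y_1,\ldots,y_n)\in\prod_{i=1}^n X_i\ \Bigm|\
   \{i\mid y_i\neq\ast\}\in K\Bigr\},\]
and, as in~\cite{GT}, define $\zkx$ by the homotopy fibration
\[\zkx\stackrel{q}{\longrightarrow}\djkx\longrightarrow\prod_{i=1}^n X_i.\]
A \emph{missing face} of $K$ is a minimal subset $\sigma\subseteq[n]$ that is
not in $K$. It is a \emph{missing edge} if it has two vertices. We write
$\partial\sigma$ both for the complex of proper subsets of $\sigma$ and for its
fundamental cycle. The full subcomplex of $K$ on $I\subseteq[n]$ is denoted
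by~$K_I$.

\begin{definition}[\cite{GT}]\label{directed}
The complex $K$ is a \emph{directed $MF$-complex} if there are missing faces
$\sigma_1,\ldots,\sigma_r$ with the following property. Setting
$K^0=\{\emptyset\}$ and $K^s=K^{s-1}\cup\partial\sigma_s$, we have $K^r=K$, and
each intersection $K^{s-1}\cap\partial\sigma_s$ is a simplex, possibly empty.
\end{definition}

Let $a_i\colon S^{m_i+1}\to\djkx$ be the inclusion of the bottom cell of $X_i$.
If $\sigma$ is a missing face, then $\djkx$ contains the fat wedge of the
spheres $S^{m_i+1}$, $i\in\sigma$. The attaching map for the top cell of the
product of these spheres, followed by this inclusion, is the \emph{higher
Whitehead product} $w_\sigma$ (see~\cite{P}). For a missing edge $\{i,j\}$ it
is $[a_i,a_j]$. Signs of homotopy classes play no role below.

We index iterated products by vectors $\alpha=(\alpha_1,\ldots,\alpha_n)$ of
nonnegative integers. Let $\supp\alpha=\{i\mid\alpha_i>0\}$, let
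$K_\alpha=K_{\supp\alpha}$, and let $\one_\sigma$ be the indicator vector
of~$\sigma$. For a missing face $\sigma\subseteq\supp\alpha$, put
\[w_{\sigma,\alpha}=[\ldots[[w_\sigma,a_{j_1}],a_{j_2}],\ldots,a_{j_l}],\]
where $j_1\leq\cdots\leq j_l$ is the list in which each $i$ occurs
$(\alpha-\one_\sigma)_i$ times. This is a map from a sphere of dimension
$\#\sigma-1+\sum_i\alpha_im_i$, and it is $w_\sigma$ if $\alpha=\one_\sigma$.
Call $\alpha$ \emph{admissible} if $\alpha_i\leq 1$ whenever $X_i=\cpinf$. If
all the $X_i$ are spheres, admissible vectors give all nondecreasing lists in
$[n]$. If all are $\cpinf$, they give the strictly increasing lists in
$[n]-\sigma$.

We shall see that each $w_{\sigma,\alpha}$ has a unique lift to $\zkx$, up to
homotopy. A family of these products is \emph{independent} if the Hurewicz
images of the lifts are linearly independent. Our intermediate result is a
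criterion that holds for every $K$. For $\cpinf$ its sufficiency is in essence
the argument of~\cite{AP,AB}.

\begin{theorem}\label{criterion}
For each admissible $\alpha\neq 0$, let $B_\alpha$ be a set of missing faces of
$K$ contained in $\supp\alpha$. The lifts of the products $w_{\sigma,\alpha}$
with $\sigma\in B_\alpha$ define a homotopy equivalence from a wedge of spheres
to $\zkx$ if and only if, for every such $\alpha$, the cycles $\partial\sigma$
with $\sigma\in B_\alpha$ form a basis of $\rH_*(K_\alpha;\mathbb{Z})$.
\end{theorem}

The main theorem follows from this.

\begin{theorem}\label{main}
Let $K$ be a directed $MF$-complex. There is a homotopy equivalence from a
wedge of simply-connected spheres to $\zkx$ whose composite with
$q\colon\zkx\to\djkx$ is the wedge sum of:
\begin{enumerate}
\item[(a)] the higher Whitehead product $w_\sigma$, for each missing face
$\sigma$;
\item[(b)] the iterated product $w_{\sigma,\alpha}$, for each missing face
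$\sigma$ with at least three vertices and each admissible
$\alpha\neq\one_\sigma$ with $\sigma\subseteq\supp\alpha$;
\item[(c)] a maximal independent family among the iterated products
$w_{\sigma,\alpha}$ in which $\sigma$ is a missing edge and
$\alpha\neq\one_\sigma$ is admissible.
\end{enumerate}
Every maximal independent family can be used in {\rm(c)}, and no other family
can. These families are characterized as follows: for each admissible
$\alpha\neq0$, the missing edges $\sigma$ for which $w_{\sigma,\alpha}$ appears
in {\rm(a)} or {\rm(c)} form a spanning tree on the set of components of
$K_\alpha$.
\end{theorem}

Taking spheres gives~\cite[Theorem 1.7]{GT}, and taking $\cpinf$
gives~\cite[Theorem 1.8]{GT}. Independence is described only informally there.
The last part of Theorem~\ref{main}, together with Remark~\ref{repeats}, shows
that our reading is the only one under which those theorems hold. The loop
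homology calculations of~\cite{GT}, and its wedge decomposition for general
spaces $X_i$, are neither used nor reproved here.

\section{The objects of study}\label{sec:objects}

In this section we find bases for the homology of the full subcomplexes of a
directed $MF$-complex, and then describe $\zkx$ as a space of paths. All
homology has integer coefficients.

\begin{lemma}\label{faces}
Let $K$ be a directed $MF$-complex and let $I\subseteq[n]$. The cycles
$\partial\sigma$, where $\sigma\subseteq I$ is a missing face with at least
three vertices, form a basis of $\bigoplus_{d\geq1}H_d(K_I)$.
\end{lemma}

\begin{proof}
The complex $(K^s)_I$ is the union of $(K^{s-1})_I$ and $(\partial\sigma_s)_I$,
and these meet in a simplex or not at all. By Mayer--Vietoris and induction,
\[H_d(K_I)=\bigoplus_{s=1}^r H_d((\partial\sigma_s)_I)\qquad(d\geq 1).\]
Now $(\partial\sigma_s)_I$ is a simplex, possibly empty, unless
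$\sigma_s\subseteq I$, in which case it is the sphere $\partial\sigma_s$. So a
basis is given by the $\partial\sigma_s$ with $\sigma_s\subseteq I$ and
$\#\sigma_s\geq3$.

Every missing face $\sigma$ with at least three vertices is one of the
$\sigma_s$. Indeed, $K_\sigma=\partial\sigma$ has homology in a positive
degree, so the case $I=\sigma$ shows that $\sigma$ contains some $\sigma_s$.
By minimality, $\sigma=\sigma_s$.
\end{proof}

In degree zero no hypothesis on $K$ is needed. We regard a missing edge
contained in $I$ as joining the components of $K_I$ in which its endpoints lie.

\begin{lemma}\label{edges}
Let $T$ be a set of missing edges contained in a nonempty set $I$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is maximal among such sets whose boundaries are linearly
independent in $\rH_0(K_I)$;
\item[(b)] $T$ is a spanning tree on the set of components of $K_I$;
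\item[(c)] the boundaries of the edges in $T$ form a basis of $\rH_0(K_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of an edge is the difference of the components that it joins.
These differences are independent exactly when $T$ has no cycle, counting loops
and double edges as cycles. They generate $\rH_0(K_I)$ exactly when $T$
connects all the components. Any two components are joined by a missing edge,
so the maximal sets without cycles are the spanning trees.
\end{proof}

We turn to the fibre. Let $P_i$ be the contractible space of Moore paths in
$X_i$ that end at the basepoint, and let $q_i\colon P_i\to X_i$ be the
fibration that takes the initial point. Its fibre $G_i$ is the monoid of Moore
loops, whose unit $1$ is the path of length zero. Appending a loop is a right
action of $G_i$ on $P_i$ that preserves $q_i$ (see~\cite[\S2]{FHT}). Write
$P=\prod P_i$, $G=\prod G_i$ and $q=\prod q_i$. We regard $P_i$ as the subspace
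of $P$ on which all other coordinates are $1$, and likewise $G_i\subseteq G$.

For a subcomplex $L\subseteq K$, which may omit vertices, put
\[\Z_L=q^{-1}(DJ_L(\underline{X}))
  =\bigl\{(\gamma_1,\ldots,\gamma_n)\in P\bigm|
   \{i\mid\gamma_i\notin G_i\}\in L\bigr\}.\]
Since $P$ is contractible, $\Z_K$ is the homotopy fibre $\zkx$, and the
restriction of $q$ is the fibre inclusion. This description is well known;
compare~\cite{IK2}. The monoid $G$ acts on $\Z_K$, and $P_i\subseteq\Z_K$
because $i$ is a vertex of $K$.

The space $\djkx$ has no $1$-cells and contains $\bigvee X_i$. It is therefore
simply-connected, and its homotopy groups map onto those of $\prod X_i$. Hence
$\Z_K$ is simply-connected and $q_*\colon\pi_*(\Z_K)\to\pi_*(\djkx)$ is
injective, so lifts of homotopy classes are unique. Being the homotopy fibre of
a map of $CW$-complexes, $\Z_K$ has the homotopy type of a
$CW$-complex~\cite{M}.

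\section{Higher Whitehead products and paths}\label{sec:whitehead}

In this section we write down lifts of the Whitehead products to $\Z_K$. Let
$D_i$ be a round disc of dimension $m_i+1$, based at a point of its boundary,
and let $\chi_i\colon(D_i,\partial D_i)\to(X_i,\ast)$ be the characteristic map
of the bottom cell. For $z\in D_i$, let $\ell_i(z)$ be the image under $\chi_i$
of the straight path, run at unit speed, from $z$ to the basepoint. This
defines a based map
\[\ell_i\colon(D_i,\partial D_i)\longrightarrow(P_i,G_i)
  \qquad\text{with}\qquad q_i\circ\ell_i=\chi_i.\]
By the homotopy exact sequence of $q_i$, the restriction of $\ell_i$ to
$\partial D_i$ generates $\pi_{m_i}(G_i)\cong\mathbb{Z}$. Let
$x_i\in H_{m_i}(G_i)$ be its Hurewicz image. If $X_i$ is a sphere, then
$H_*(G_i)=\mathbb{Z}[x_i]$ by the Bott--Samelson theorem~\cite{BS}. If
$X_i=\cpinf$, then $G_i\simeq S^1$ and $H_*(G_i)$ has basis $1,x_i$. By the
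K\"unneth theorem, the classes
$x_1^{\alpha_1}\times\cdots\times x_n^{\alpha_n}$ with $\alpha$ admissible form
a basis of $H_*(G)$.

For a missing face $\sigma$, the map $w_\sigma$ is by definition the
restriction of $\prod_{i\in\sigma}\chi_i$ to the boundary of
$\prod_{i\in\sigma}D_i$. Its lift is therefore
\begin{equation}\label{firstlift}
  \prod_{i\in\sigma}\ell_i\colon\
  \partial\Bigl(\prod_{i\in\sigma}D_i\Bigr)\longrightarrow\Z_K.
\end{equation}

Each further bracket is lifted by concatenation. The next lemma is the version
for loop spaces of~\cite[Theorem 4.2]{AB}; the link between Whitehead products
and the action of loops on a fibre is classical (see, for example,~\cite{G}).
We write $h$ for the Hurewicz homomorphism.

\begin{lemma}\label{bracket}
Let $g\in\pi_p(\Z_K)$ with $p\geq2$, and let $j\in[n]$. Then $[q_*g,a_j]$ has a
lift $g'\in\pi_{p+m_j}(\Z_K)$, and $h(g')=\pm\,h(g)\cdot x_j$.
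\end{lemma}

\begin{proof}
Represent $g$ by a map $(D^p,\partial D^p)\to(\Z_K,1)$. Define
$g'\colon\partial(D^p\times D_j)\to\Z_K$ by
\[g'(u,z)=\begin{cases}
   g(u)\cdot\ell_j(z) & \text{on } D^p\times\partial D_j,\\
   \ell_j(z) & \text{on } \partial D^p\times D_j.
  \end{cases}\]
The two formulas agree on the overlap, where $g(u)=1$. Applying $q$ gives
$qg(u)$ on the first piece and $\chi_j(z)$ on the second. This is the
definition of $[q_*g,a_j]$.

The second piece is mapped into the contractible subspace $P_j$, so $h(g')$ can
be computed in $H_*(\Z_K,P_j)\cong\rH_*(\Z_K)$. By excision it is, up to sign,
the image of $[D^p,\partial D^p]\times[\partial D_j]$ under
\[(D^p,\partial D^p)\times\partial D_j
  \xrightarrow{\ g\times\ell_j\ }(\Z_K,1)\times G_j
  \xrightarrow{\ \text{action}\ }(\Z_K,P_j).\]
That image is $h(g)\cdot x_j$.
\end{proof}

\section{A chain model for $\zkx$}\label{sec:model}

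In this section the same maps $\ell_i$ are used to compute $H_*(\Z_K)$. The
additive answer is a familiar formula of Hochster type~\cite{BP,BBCG}. We need
the cycles themselves, so we prove it directly.

Let $C_*$ denote singular chains and let $\times$ denote the Eilenberg--Zilber
shuffle product, which is natural, associative and graded commutative at the
chain level~\cite[\S4]{FHT}. It makes $C_*(P_i)$ a right module over the
differential graded algebra $C_*(G_i)$, and $C_*(P)$ a right module over
$C_*(G)$. Let $b_i\in C_{m_i+1}(P_i)$ be the image under $\ell_i$ of a relative
fundamental cycle of $(D_i,\partial D_i)$. Then $c_i=\partial b_i$ is a cycle
in $G_i$ representing $x_i$, and $\partial(b_ic_i^{k-1})=c_i^{k}$ for $k\geq1$.

For any $\alpha$ and any $\tau\subseteq\supp\alpha$, define a chain in $P$ by
\[e_\alpha(\tau)=(-1)^{\epsilon}\,u_1\times\cdots\times u_n,\qquad
  u_i=\begin{cases}
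     b_ic_i^{\alpha_i-1} & \text{if } i\in\tau,\\
     c_i^{\alpha_i} & \text{if } i\notin\tau,
  \end{cases}\]
where $\epsilon=\sum_{i\in\tau}\sum_{k<i}\alpha_km_k$. This chain lies in
$\Z_L$ whenever $\tau\in L$. Extend $e_\alpha$ linearly to simplicial chains.
The Leibniz rule and graded commutativity give, respectively,
\begin{equation}\label{rules}
  \partial e_\alpha(\tau)=e_\alpha(\partial\tau)
  \qquad\text{and}\qquad
  e_\alpha(\tau)\cdot c_j=\pm\,e_{\alpha+\one_{\{j\}}}(\tau).
\end{equation}
Here $\partial\tau=\sum_{i\in\tau}(-1)^{\#\{k\in\tau\mid k<i\}}(\tau-\{i\})$;
the sign $(-1)^\epsilon$ cancels the signs contributed by the degrees
$\alpha_km_k$. Let $\widetilde{C}_*$ denote augmented simplicial chains, with
the empty face in degree $-1$. The maps $e_\alpha$ add up to a chain map
\[e\colon\bigoplus_{\alpha\ \mathrm{admissible}}\widetilde{C}_*(L_\alpha)
   \longrightarrow C_*(\Z_L),\]
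natural in $L$, where the summand $\alpha$ is shifted up in degree by
$1+\sum_i\alpha_im_i$.

\begin{proposition}\label{model}
For every subcomplex $L\subseteq K$, the map $e$ induces an isomorphism in
homology. In particular,
\[\rH_*(\Z_K)\cong\bigoplus_{\alpha\neq0\ \mathrm{admissible}}\rH_*(K_\alpha).\]
\end{proposition}

\begin{proof}
Suppose first that $L$ is the simplex on a set $\tau$, possibly empty. Then
$\widetilde{C}_*(L_\alpha)$ is acyclic unless $\alpha$ vanishes on $\tau$, in
which case it is a copy of $\mathbb{Z}$ generated by the empty face. The
corresponding cycles
$e_\alpha(\emptyset)=c_1^{\alpha_1}\times\cdots\times c_n^{\alpha_n}$ represent
a basis for the homology of
$\Z_L=\prod_{i\in\tau}P_i\times\prod_{i\notin\tau}G_i$, since the $P_i$ are
contractible.

Otherwise $L=L'\cup L''$ for proper subcomplexes $L'$ and $L''$. Then
$\Z_L=\Z_{L'}\cup\Z_{L''}$ and $\Z_{L'\cap L''}=\Z_{L'}\cap\Z_{L''}$. This
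cover is excisive, being the preimage under a fibration of a cover of a
$CW$-complex by two subcomplexes. (Thicken the subcomplexes to open
neighbourhoods as in~\cite[Proposition A.5]{H}; pulling back along a fibration
preserves homotopy equivalences.) By naturality, $e$ maps the Mayer--Vietoris
sequence of its domain to that of $\Z_L$. Induction on the number of faces and
the five lemma prove the first assertion. For the second, the summand
$\alpha=0$ accounts for $H_0(\Z_K)$.
\end{proof}

\section{The map $\zkx\to\djkx$ for directed $MF$-complexes}\label{sec:proofs}

We now compare the lifts of Section~\ref{sec:whitehead} with the chains of
Section~\ref{sec:model}, and prove Theorems~\ref{criterion} and~\ref{main}.

\begin{lemma}\label{hurewicz}
For any $\alpha$ and any missing face $\sigma\subseteq\supp\alpha$, the product
$w_{\sigma,\alpha}$ lifts to $\Z_K$, and the Hurewicz image of the lift is
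represented by $\pm\,e_\alpha(\partial\sigma)$.
\end{lemma}

\begin{proof}
Up to sign, $e_{\one_\sigma}(\sigma)$ is the image under
$\prod_{i\in\sigma}\ell_i$ of a relative fundamental cycle of
$\prod_{i\in\sigma}D_i$. So its boundary represents the Hurewicz image
of~\eqref{firstlift}. By Lemma~\ref{bracket}, $w_{\sigma,\alpha}$ has a lift
whose Hurewicz image is represented by
\[\pm\bigl(\partial e_{\one_\sigma}(\sigma)\bigr)\cdot c_{j_1}\cdots c_{j_l}
  =\pm\,\partial e_\alpha(\sigma)=\pm\,e_\alpha(\partial\sigma),\]
where the equalities come from~\eqref{rules}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By Lemma~\ref{hurewicz} and Proposition~\ref{model}, the wedge sum of the lifts
sends the fundamental class of the sphere indexed by $(\sigma,\alpha)$ to
$\pm[\partial\sigma]$ in the summand $\rH_*(K_\alpha)$ of $\rH_*(\Z_K)$. So it
is a homology isomorphism exactly when these classes form a basis of each
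summand. Both spaces are simply-connected and have the homotopy type of
$CW$-complexes, so Whitehead's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an admissible $\alpha\neq0$. Parts (a) and (b) pair $\alpha$ with all the
missing faces in $\supp\alpha$ that have at least three vertices. By
Lemma~\ref{faces}, their boundaries form a basis of
$\bigoplus_{d\geq1}H_d(K_\alpha)$.

Let $T_\alpha$ be the set of missing edges paired with $\alpha$ in (a) or (c).
If $\alpha=\one_\sigma$ for a missing edge $\sigma$, then $T_\alpha=\{\sigma\}$
comes from (a), and it is a spanning tree on the two points of $K_\alpha$. For
every other $\alpha$, the set $T_\alpha$ comes from (c). Different $\alpha$
give different summands of $\rH_*(\Z_K)$, so independence is tested for each
$\alpha$ separately. By Lemma~\ref{edges}, the family in (c) is maximal
independent if and only if each $T_\alpha$ is a spanning tree, and this holds
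if and only if each $T_\alpha$ gives a basis of $\rH_0(K_\alpha)$. Now apply
Theorem~\ref{criterion}.
\end{proof}

\begin{remark}\label{repeats}
In~\cite[Theorem 1.8(c)]{GT} the independent products are drawn from lists in
which an index may repeat, so $\alpha$ need not be admissible. This makes no
difference, because the additional products have zero Hurewicz image. Indeed,
if $X_j=\cpinf$ and $\alpha_j\geq2$, then
$H_{\alpha_j+1}(P_j,G_j)\cong H_{\alpha_j}(G_j)=0$. Hence $e_\alpha(\sigma)$ is
zero in the homology of the pair
$\prod_{i\in\sigma}(P_i,G_i)\times\prod_{i\notin\sigma}G_i$, and so
$e_\alpha(\partial\sigma)$ bounds in $\Z_{\partial\sigma}\subseteq\Z_K$.
\end{remark}

\section{Examples}\label{sec:examples}

One choice of spanning trees is always available: join the least vertex of
$\supp\alpha$ to the least vertex of each other component of $K_\alpha$. This
is a variant of the rule used for flag complexes in~\cite{GPTW}. Our first
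example uses it, and shows that independence must be tested across different
missing edges.

\begin{example}
Let $K=\partial\{1,2,3\}\cup\partial\{1,2,4\}\cup\partial\{1,3,5\}$, a directed
$MF$-complex that appears in~\cite[Section 2]{GT}. Its missing edges are
$\{2,5\}$, $\{3,4\}$ and $\{4,5\}$. The only other disconnected full
subcomplexes are those on $\{2,4,5\}$ and $\{3,4,5\}$, and each has two
components.

Take every $X_i=\cpinf$. Part (a) of Theorem~\ref{main} gives three copies of
$S^3$ and three of $S^5$. Part (b) gives two copies of $S^6$ and one of $S^7$
for each missing triangle. For part (c) we may take $[w_{\{2,5\}},a_4]$ and
$[w_{\{3,4\}},a_5]$. The product $[w_{\{4,5\}},a_2]$ may replace the first of
these but may not be added to it. Thus
\[\Z_K\simeq 3S^3\vee 2S^4\vee 3S^5\vee 6S^6\vee 3S^7.\]

Now take every $X_i$ to be a sphere. Part (b) brackets each of the three
triple products with every nonempty nondecreasing list in $[5]$. For part (c)
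we may bracket $w_{\{2,5\}}$, $w_{\{3,4\}}$ and $w_{\{4,5\}}$ with all such
lists in $\{2,4,5\}$, $\{3,4,5\}$ and $\{4,5\}$, respectively.
\end{example}

The second example goes beyond directed $MF$-complexes.

\begin{example}
Let $K$ consist of the subsets of $[n]$ with fewer than $k$ elements, where
$2\leq k\leq n$. For $n=4$ and $k=3$ this is the $1$-skeleton of a tetrahedron,
which is not a directed $MF$-complex. The missing faces are the sets with $k$
elements. For nonempty $I$, the boundaries of those that lie in $I$ and contain
$\min I$ form a basis of $\rH_*(K_I)$. By Theorem~\ref{criterion}, $\zkx$ is a
wedge of spheres, and $q$ is the wedge sum of the products $w_{\sigma,\alpha}$
with $\alpha$ admissible, $\#\sigma=k$ and
$\min(\supp\alpha)\in\sigma\subseteq\supp\alpha$.
\end{example}

\end{document}
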